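\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\RR}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ov}{\overline}

\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\parindent=0pt
\parskip=4pt

\centerline{\LARGE \bfseries Local probabilities of randomly stopped sums}
\smallskip
\centerline{\LARGE \bfseries via the chain rule}

\vskip 2em
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1em

\begin{abstract}
We give a short proof of Bloznelis's theorem on the asymptotics of
$\PP(S_N=t)$, where $S_N=X_1+\dots+X_N$ and both $X_1\ge 0$ and $N$ have
regularly varying probability mass functions. The proof applies the chain
rule to generating functions. It needs no local limit theorem and no large
deviation bound, and it covers every pair of power law exponents, including
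the boundary values. We also correct a constant in the infinite mean case.
\end{abstract}

Keywords: randomly stopped sum, local probabilities, regular variation,
weighted renewal sequence.

\section{Introduction}

Consider the partial sums $S_n=X_1+\dots+X_n$, $S_0=0$, of independent
copies of a random variable $X_1$ with values in $\{0,1,2,\dots\}$, and stop
them at an independent random index $N$. The law of $S_N$ appears as a degree
distribution in random intersection graphs \cite{Bl} and as the partition
function of a Gibbs partition \cite{St}. Both applications require the
behavior of $\PP(S_N=t)$ for large integers $t$.

Throughout the paper we suppose that, for some $\alpha,\gamma>1$ and slowly
varying $L_1,L_2$,
\begin{equation}\label{hyp}
\PP(X_1=t)=t^{-\alpha}L_1(t),
\qquad
\PP(N=t)=t^{-\gamma}L_2(t),
\qquad t=1,2,\dots.
\end{equation}
Limits are taken as $t\to+\infty$, and $f\sim g$ stands for $f/g\to1$. Put
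\[
\mu=\EE X_1\le\infty,
\qquad
\theta=\min\{\alpha-1,1\},
\qquad
\delta=(\alpha-1)(\gamma-1).
\]
Our purpose is to give a simple proof of the main result of Bloznelis
\cite[Theorem 1]{Bl}.

\begin{tm}\label{T1}
Suppose that (\ref{hyp}) holds.

(i) If $\gamma>\alpha$ and $\gamma>2$, then
$\PP(S_N=t)\sim(\EE N)\PP(X_1=t)$.

(ii) If $\alpha>\gamma$ and $\alpha>2$, then
$\PP(S_N=t)\sim\mu^{-1}\PP(N=\lfloor t/\mu\rfloor)$.

(iii) If $\alpha>2$, $\gamma\ge2$ and $\EE N<\infty$, then
\[
\PP(S_N=t)\sim(\EE N)\PP(X_1=t)+\mu^{-1}\PP(N=\lfloor t/\mu\rfloor).
\]

(iv) If $\alpha,\gamma<2$ and $L_1(t)\to a\in(0,\infty)$, then
\begin{equation}\label{iv}
\PP(S_N=t)\sim
(\alpha-1)\frac{\Gamma(2-\gamma)}{\Gamma(1-\delta)}
\Bigl(\frac{a\,\Gamma(2-\alpha)}{\alpha-1}\Bigr)^{\gamma-1}
t^{-1-\delta}L_2(t^{\alpha-1}).
\end{equation}
\end{tm}

In \cite{Bl} the constant in (\ref{iv}) is written as a moment of a stable
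law. The Appendix translates between the two forms. It also shows that the
factor $a^{\delta/\alpha}$ printed in the arXiv version of \cite{Bl} has to
be replaced by $(a/(\alpha-1))^{\gamma-1}$.

It takes no more work to treat all $\alpha,\gamma>1$. For large real $t$ let
\begin{equation}\label{nu}
\nu=\nu_t=
\begin{cases}
t\big/\EE\bigl(X_1\II_{\{X_1\le t\}}\bigr), & \alpha\ge2,\\[2pt]
1\big/\bigl(\Gamma(2-\alpha)\PP(X_1>t)\bigr), & \alpha<2.
\end{cases}
\end{equation}
One may think of $\nu$ as the number of summands needed to reach the level
$t$.

\begin{tm}\label{T2}
Suppose that (\ref{hyp}) holds. If $\max\{\alpha,\gamma\}\ge2$, then
\begin{equation}\label{A}
\PP(S_N=t)\sim
\PP(X_1=t)\,\EE\bigl(N\II_{\{N\le\nu\}}\bigr)
+\frac{\nu}{t}\,\PP(N=\lfloor\nu\rfloor).
\end{equation}
If $\alpha,\gamma<2$, then
\begin{equation}\label{B}
\PP(S_N=t)\sim
(\alpha-1)\frac{\Gamma(2-\gamma)}{\Gamma(1-\delta)}\,
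\frac{\nu}{t}\,\PP(N=\lfloor\nu\rfloor).
\end{equation}
\end{tm}

The proof in \cite{Bl} cuts the series $\sum_n\PP(N=n)\PP(S_n=t)$ into
pieces and estimates $\PP(S_n=t)$ on each piece. Besides regular variation
and the renewal theorem, it uses the normal and stable local limit theorems,
a local large deviation theorem of Doney \cite{Do89}, and large deviation
results from \cite{BB08}. The latter take different forms for $\alpha<2$,
$\alpha=2$, $2<\alpha<3$, $\alpha=3$ and $\alpha>3$.

We never estimate an individual probability $\PP(S_n=t)$. Instead we replace
$\PP(N=n)$ by a general regularly varying weight $w(n)$. If its index
$\rho-1$ exceeds $-1$, then $nw(n)\sim\rho\sum_{k\le n}w(k)$. The chain rule
shows that $\sum_nw(n)\PP(S_n=t)$ inherits this relation, with $\theta\rho$
in place of $\rho$. Thus local values are determined by partial sums, which
Karamata's Tauberian theorem supplies. Smaller indices follow by induction,
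because differentiation raises the index of the weight by one. The only
results we quote are Karamata's classical theorems and the discrete renewal
theorem, and the Appendix derives the latter from the same identities. The
method needs $X_1\ge0$, so it does not give the further results of \cite{Bl}
on two-sided summands.

Several ingredients come from earlier work. Regularly varying weights were
studied for non-lattice summands by Embrechts, Maejima and Omey \cite{EMO}
(finite mean) and by Anderson and Athreya \cite{AA} (infinite mean). The
device of shifting the index of the weight by differentiation belongs to that
literature; see also \cite{EO}. The sequence $v(t)$ in Lemma \ref{key} is $t$
times the harmonic renewal sequence, cf.\ \cite{GOT}, and Nagaev \cite{Na}
used the differentiated renewal equation to prove a renewal theorem with
infinite mean. (These attributions of technique are from memory.) Lemmas
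\ref{conv} and \ref{sums} are standard. What we contribute is the comparison
argument of Lemma \ref{key}, which treats finite and infinite means together,
and the resulting proof of Theorem \ref{T1}.

For constant weights Lemma \ref{key} gives, under (\ref{hyp}), the strong
renewal theorems of \cite{Er,Do97}. Relations of type (ii) hold for much more
general weights, see \cite{Li,BB14}. For $\alpha=2$ asymptotics of the form
(\ref{A}) were recently obtained by Baeriswyl and Stufler \cite{BS}, using
the Cauchy local limit theorem and local large deviations.

Section 2 contains the proofs. Section 3 states the classical results that we
quote. Section 4 is an appendix on the renewal theorem and on the constant in
(\ref{iv}).

\section{Proofs}

We set up the notation and prove three lemmas. We then prove Theorem \ref{T2}
and read off Theorem \ref{T1}.

{\bf Notation and auxiliary lemmas.}
In this section sequences are non-negative and indexed by $0,1,2,\dots$. We
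write $w(x)=w(\lfloor x\rfloor)$ for real $x$, $f*g$ for convolution, and
$\one$ for the constant sequence. The class $\RR_\beta$ consists of the
eventually positive sequences that vary regularly with index $\beta$. Put
\[
\ov w(n)=\sum_{k\le n}w(k),
\qquad
w'(n)=(n+1)w(n+1),
\qquad
Uw(t)=\sum_{n\ge0}w(n)\PP(S_n=t),
\]
\[
p(t)=\PP(X_1=t),\quad
b(t)=tp(t),\quad
r(t)=\PP(X_1>t),\quad
q(n)=\PP(N=n),\quad
u=U\one.
\]
Thus $\PP(S_N=t)=Uq(t)$. We use Theorem \ref{T3} (i), (ii) freely. In
particular, $b\sim(\alpha-1)r$, the function $\nu$ varies regularly with
index $\theta$, and for $w\in\RR_\beta$
\begin{equation}\label{K}
\ov w\in\RR_\rho,
\qquad
tw(t)/\ov w(t)\to\rho,
\qquad\text{where}\quad \rho=\max\{\beta+1,0\}.
\end{equation}

Let $w$ have at most polynomial growth, and let $W(z)$ and $P(z)$,
$0\le z<1$, be the generating functions of $w$ and $p$. The generating
functions of $w'$, $\ov w$, $Uw$, $u$, $b$, $r$ are, in this order,
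\[
W',\qquad \frac{W}{1-z},\qquad W(P),\qquad \frac1{1-P},\qquad zP',\qquad
\frac{1-P}{1-z}.
\]
Comparing coefficients gives three identities. The first is the chain rule.
\begin{equation}\label{id}
t\,Uw(t)=(b*Uw')(t),
\qquad
U\ov w=u*Uw,
\qquad
r*u=\one.
\end{equation}
Here and below $Uw'$ means $U(w')$.

\begin{lem}\label{conv}
Let $f\in\RR_{\rho-1}$ and $g\in\RR_{\sigma-1}$, with $\rho,\sigma$ real.
Then $f*g$ varies regularly, and
\[
(f*g)(t)\sim
\begin{cases}
\dfrac{\Gamma(\rho)\Gamma(\sigma)}{\Gamma(\rho+\sigma)}\,tf(t)g(t),
& \text{if } \rho,\sigma>0,\\[8pt]
\ov f(t)g(t)+f(t)\ov g(t), & \text{otherwise}.
\end{cases}
\]
\end{lem}

{\it Proof of Lemma \ref{conv}}.
Place mass $f(s)/\ov f(t)$ at the point $s/t$, for $0\le s\le t/2$. By
(\ref{K}) these measures converge weakly on $[0,1/2]$, to $\rho x^{\rho-1}dx$
if $\rho>0$ and to the unit mass at $0$ if $\rho\le0$. Also
$g(t-s)/g(t)=(1-s/t)^{\sigma-1}+o(1)$ uniformly in $s\le t/2$. Hence
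\[
\sum_{s\le t/2}f(s)g(t-s)\sim c_1\ov f(t)g(t),
\]
where $c_1=\rho\int_0^{1/2}x^{\rho-1}(1-x)^{\sigma-1}dx$ if $\rho>0$, and
$c_1=1$ if $\rho\le0$. Symmetrically, the sum over $s>t/2$ is asymptotic to
$c_2f(t)\ov g(t)$. If $\rho,\sigma>0$, then by (\ref{K}) the two halves add
up to the beta integral times $tfg$. If $\rho,\sigma\le0$, then $c_1=c_2=1$.
If, say, $\rho\le0<\sigma$, then $c_1=1$, and the value of $c_2$ does not
matter because $f\ov g=O(tfg)=o(\ov fg)$.
\hfill$\qedsymbol$

\begin{lem}\label{sums}
Let $w\in\RR_\beta$ and $\rho=\max\{\beta+1,0\}$. Then
$\ov{Uw}\in\RR_{\theta\rho}$ and
\[
\ov{Uw}(t)\sim\frac{\Gamma(1+\rho)}{\Gamma(1+\theta\rho)}\,\ov w(\nu).
\]
\end{lem}

{\it Proof of Lemma \ref{sums}}.
We apply the Tauberian theorem, Theorem \ref{T3} (iii), to $r$, $w$ and $Uw$
in turn. Since $\ov r\in\RR_{1-\theta}$,
\[
1-P(1-1/t)\sim\Gamma(2-\theta)\,\ov r(t)/t\sim1/\nu.
\]
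For $\alpha<2$ the last step is (\ref{K}). For $\alpha\ge2$ it says
$\ov r\sim\ov b$, which holds because either both sides tend to $\mu<\infty$,
or both diverge and then $\alpha=2$ and $r\sim b$. It follows that
$W(P(1-1/t))\sim\Gamma(1+\rho)\ov w(\nu)$. The right side varies regularly
with index $\theta\rho$, and $W(P)$ is the generating function of $Uw$.
\hfill$\qedsymbol$

The next lemma is the main step.

\begin{lem}\label{key}
(i) If $w\in\RR_{\rho-1}$ with $\rho>0$, then
\begin{equation}\label{keyeq}
t\,Uw(t)\sim\theta\rho\,\ov{Uw}(t)
\sim\frac{\Gamma(\rho)}{\Gamma(\theta\rho)}\,\nu w(\nu).
\end{equation}
(ii) If $w$ varies regularly, with any index, then $Uw$ varies regularly.
\end{lem}

{\it Proof of Lemma \ref{key}}.
Put $v=b*u$. We first show that
\begin{equation}\label{v}
v(t)\to\theta.
\end{equation}
By the renewal theorem, $u(t)\to1/\mu$. If $\mu=\sum_sb(s)$ is finite, then
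$v(t)\to1=\theta$ by dominated convergence. If $\mu=\infty$, then
$b\sim\theta r$. As $u(t)\to0$, any fixed number of terms of $b$ or $r$
contributes $o(1)$ to a convolution with $u$. So $r*u=\one$ gives (\ref{v}).

By Lemma \ref{sums}, $\ov{Uw}(t)\to\infty$ and
$\ov{Uw}(t)-\ov{Uw}(t-k)=o(\ov{Uw}(t))$ for each fixed $k$. Thus the first
$k$ terms of $v$ contribute $o(\ov{Uw}(t))$ to $(v*Uw)(t)$, and (\ref{v})
yields
\begin{equation}\label{vU}
(v*Uw)(t)\sim\theta\,\ov{Uw}(t).
\end{equation}

By (\ref{K}) we have $w'\sim\rho\ov w$. So for each $\varepsilon>0$ there is a
constant $c$ such that, termwise,
\[
|w'-\rho\ov w|\le\varepsilon\ov w+c\one.
\]
Apply the positive linear map $f\mapsto b*Uf$ to this inequality. By
(\ref{id}) the result is
\[
\bigl|t\,Uw(t)-\rho\,(v*Uw)(t)\bigr|\le\varepsilon\,(v*Uw)(t)+c\,v(t).
\]
Divide by $\ov{Uw}(t)$, use (\ref{v}) and (\ref{vU}), and let
$\varepsilon\to0$. This proves the first relation in (\ref{keyeq}). The second
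follows from Lemma \ref{sums} and (\ref{K}).

For indices above $-1$, statement (ii) follows from (i). If it holds for $w'$,
then it holds for $w$, by the chain rule and Lemma \ref{conv}. The index of
$w'$ exceeds that of $w$ by one, so induction covers all indices.
\hfill$\qedsymbol$

{\bf Proofs of main results.}
Note that $q'\in\RR_{1-\gamma}$ and
$\ov{q'}(\nu)\sim\EE(N\II_{\{N\le\nu\}})$.

{\it Proof of Theorem \ref{T2}}.
{\it Let $\alpha\ge2$.} We show that for every $\beta$ and $w\in\RR_\beta$
\begin{equation}\label{ind}
Uw(t)\sim p(t)\,\ov{w'}(\nu)+\nu w(\nu)/t.
\end{equation}
For $w=q$ this is (\ref{A}). Here $\theta=1$ and $\nu=t/\ov b(t)$. By
(\ref{K}), $tp(t)\nu=tb(t)/\ov b(t)\to0$, so
\begin{equation}\label{small}
p(t)\,\nu^2w(\nu)=o\bigl(\nu w(\nu)/t\bigr).
\end{equation}
If $\beta>-1$, then $\ov{w'}(\nu)=O(\nu^2w(\nu))$, and (\ref{ind}) follows
from (\ref{keyeq}) and (\ref{small}). By induction it remains to pass from
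$w'$ to $w$. The chain rule and the second case of Lemma \ref{conv} give the
first relation below. Lemma \ref{sums} and (\ref{ind}) for $w'$ give the
second:
\[
Uw(t)\sim p(t)\,\ov{Uw'}(t)+\frac{Uw'(t)}{\nu}
\sim p(t)\,\ov{w'}(\nu)+\frac{\nu w(\nu)}{t}
+p(t)\frac{\ov{w''}(\nu)}{\nu}.
\]
If $\beta>-3$, the last term is $O(p(t)\nu^2w(\nu))$, which is negligible by
(\ref{small}). If $\beta\le-3$, then $\ov{w''}$ varies slowly, so the last
term is $o(p(t))$ and is negligible against the first. This proves
(\ref{ind}).

{\it Let $\alpha<2$.} Put $g=Uq'$, which varies regularly by Lemma \ref{key}.
We have
\begin{equation}\label{bnu}
t\,Uq(t)=(b*g)(t),
\qquad
b\in\RR_{-\theta},
\qquad
b(t)\nu\to\theta/\Gamma(1-\theta).
\end{equation}
If $\gamma\ge2$, then $\ov g(t)\sim\ov{q'}(\nu)$ varies slowly, by Lemma
\ref{sums}. By (\ref{K}) the index of $g$ is at most $-1$, and
$\ov bg=O(tbg)=o(b\ov g)$. Hence Lemma \ref{conv} gives
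$Uq(t)\sim p(t)\ov{q'}(\nu)$. This is (\ref{A}), since by (\ref{bnu}) and
(\ref{K})
\[
\nu q(\nu)/t=O\bigl(p(t)\,\nu q'(\nu)\bigr)=o\bigl(p(t)\,\ov{q'}(\nu)\bigr).
\]
If $\gamma<2$, then (\ref{keyeq}) applies to $q'$ with $\rho=2-\gamma$, and
$g\in\RR_{\theta\rho-1}$. As $1-\theta+\theta\rho=1-\delta$, Lemma \ref{conv}
gives
\[
t\,Uq(t)\sim
\frac{\Gamma(1-\theta)\Gamma(\theta\rho)}{\Gamma(1-\delta)}\,b(t)\,
\frac{\Gamma(\rho)}{\Gamma(\theta\rho)}\,\nu^2q(\nu)
\sim\frac{\theta\,\Gamma(2-\gamma)}{\Gamma(1-\delta)}\,\nu q(\nu).
\]
This is (\ref{B}).
\hfill$\qedsymbol$

{\it Proof of Theorem \ref{T1}}.
If $\EE N<\infty$, the first term of (\ref{A}) is asymptotic to
$(\EE N)\PP(X_1=t)$. If $\alpha>2$, then $\nu\sim t/\mu$, and the second term
is asymptotic to $\mu^{-1}\PP(N=\lfloor t/\mu\rfloor)$. This proves (iii). The
two terms vary regularly, with indices
\[
-\alpha+\theta\max\{2-\gamma,0\}
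\qquad\text{and}\qquad
-1-\theta(\gamma-1).
\]
In (i) the first index is $-\alpha$. The second is smaller: it equals
$-\gamma$ if $\alpha\ge2$, and is below $-1-\theta=-\alpha$ if $\alpha<2$. In
(ii) the second index is $-\gamma$, and the first is
$\max\{2-\alpha-\gamma,-\alpha\}<-\gamma$. This proves (i) and (ii). For (iv),
insert $\nu\sim(\alpha-1)t^{\alpha-1}/(a\,\Gamma(2-\alpha))$ in (\ref{B}).
\hfill$\qedsymbol$

\section{Auxiliary results}

Statements (i)--(iii) below are Karamata's theorems; see Theorems 1.5.2 and
1.5.11, Proposition 1.5.9a and Corollary 1.7.3 of \cite{BGT}. Statement (iv)
is the renewal theorem of Erd\H{o}s, Feller and Pollard \cite{EFP}. It applies
under (\ref{hyp}), because $p(t)>0$ for all large $t$.

\begin{tm}\label{T3}
(i) If $f$ varies regularly with index $\beta$, then $f(xt)/f(t)\to x^\beta$
uniformly for $x$ in compact subsets of $(0,\infty)$.

(ii) Every $w\in\RR_\beta$ satisfies (\ref{K}). If $\beta<-1$, then also
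$tw(t)\sim(-\beta-1)\sum_{s>t}w(s)$.

(iii) Let $w\ge0$ have a generating function $W$ that is finite on $[0,1)$.
Let $f$ vary regularly with index $\rho\ge0$. Then $\ov w(t)\sim f(t)$ if and
only if $W(1-1/t)\sim\Gamma(1+\rho)f(t)$.

(iv) If $\gcd\{t\ge1:p(t)>0\}=1$, then $u(t)\to1/\mu$, where $1/\infty=0$.
\end{tm}

We have also used that regular variation is preserved by sums, by products,
and by composition with an inner function tending to infinity
\cite[Proposition 1.5.7]{BGT}.

\section{Appendix}

{\bf The renewal theorem under (\ref{hyp}).}
A reader who accepts Theorem \ref{T3} (iv) can skip this paragraph. We derive
it from (\ref{id}) and Lemma \ref{sums}, neither of which used it. With
$v=b*u$, and since $\one'=\ov\one$, they give
\[
u(t)\le1/r(0),
\qquad
t\,u(t)=(v*u)(t),
\qquad
\ov u(t)/t\to1/\mu.
\]
We have $b\le cr$ for some constant $c$, so $v\le c$ and
$u(t)\le c\,\ov u(t)/t$. This settles the case $\mu=\infty$.

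Let $\mu<\infty$, $m=\liminf u(t)$ and $M=\limsup u(t)$. Choose $k$ with
$\sum_{s>k}r(s)\le r(0)/2$. Then $r*u=\one$ forces
$\sum_{s\le k}u(t-s)\ge1/2$ for $t\ge k$. Since $u\ge p*u$, we get
$u(t+j)\ge\frac12\min_{s\le k}p(j+s)$. Fixing a large $j$ shows that $m>0$.

By dominated convergence, $\ov v(t)/t\to1$ and all limit points of $v$ lie in
$[\mu m,\mu M]$. If two bounded real sequences $f,g$ have non-negative lower
limits, then $\liminf(f*g)(t)/t\ge0$. Take $g=u-m$, first with $f=v-\mu m$ and
then with $f=\mu M-v$. Expanding the convolutions gives
\[
2m-\mu m^2-o(1)\le u(t)\le M+m-\mu Mm+o(1).
\]
The left inequality yields $\mu m^2\ge m$, and the right one yields
$\mu Mm\le m$. Hence $M\le1/\mu\le m$.
\hfill$\qedsymbol$

{\bf The constant in (\ref{iv}).}
Let $\alpha,\gamma<2$. The stable variable $Z_1$ of \cite{Bl}, with the
imaginary unit restored before the sine in its characteristic function, has
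Laplace transform $\EE e^{-sZ_1}=\exp\{-\Gamma(2-\alpha)s^\theta\}$. Put
$x=Z_1$ in
\[
x^\delta=\frac{\delta}{\Gamma(1-\delta)}
\int_0^\infty(1-e^{-sx})s^{-1-\delta}ds,
\]
take expectations, and substitute $y=s^\theta$. This gives
$\EE Z_1^\delta=\Gamma(2-\alpha)^{\gamma-1}\Gamma(2-\gamma)/\Gamma(1-\delta)$.
So (\ref{iv}) reads
\[
\PP(S_N=t)\sim t^{-1-\delta}L_2(t^{\alpha-1})
\Bigl(\frac{a}{\alpha-1}\Bigr)^{\gamma-1}(\alpha-1)\,\EE Z_1^{\delta}.
\]
The arXiv version of \cite{Bl} has $a^{\delta/\alpha}$ in place of
$(a/(\alpha-1))^{\gamma-1}$. There the limit of $n^{-1/\theta}S_n$ is taken to
be $a^{1/\alpha}Z_1$, whereas it is $(a/\theta)^{1/\theta}Z_1$.

An explicit example confirms the correction. Let $X_1$ and $N$ have generating
functions $1-c(1-z)^\theta$, $0<c\le1$, and $1-(1-z)^{\gamma-1}$. Then
$a=c\theta/\Gamma(1-\theta)$ and $L_2(t)\to(\gamma-1)/\Gamma(2-\gamma)$. The
generating function of $S_N$ is $1-c^{\gamma-1}(1-z)^\delta$, so
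$\PP(S_N=t)\sim c^{\gamma-1}\delta\,t^{-1-\delta}/\Gamma(1-\delta)$. This is
proportional to $a^{\gamma-1}$ and agrees with (\ref{iv}).

\end{document}
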